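\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}}
\def\Cc{\mathcal{C}} \def\Dc{\mathcal{D}} \def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}} \def\Nc{\mathcal{N}} \def\Pc{\mathcal{P}}
\def\Uc{\mathcal{U}} \def\cuc{\mathcal{CU}}
\def\al{\alpha} \def\be{\beta} \def\la{\lambda} \def\om{\omega}
\def\eps{\varepsilon} \def\vp{\varphi}
\def\ol{\overline} \def\sm{\setminus}
\def\bd{\mathrm{Bd}} \def\thu{\mathrm{TH}} \def\pc{\mathrm{PC}}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Cubic polynomials with a neutral fixed point]
{Location of cubic polynomials with a neutral fixed point in parameter spaces}
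\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 37F45; Secondary 37F10, 37F20, 37F50}
\keywords{Complex dynamics; Main Cubioid; Siegel disk; Cremer point;
quadratic-like map}

\begin{abstract}
We consider cubic polynomials with connected Julia set and a neutral fixed
point, with no arithmetic condition on the multiplier. We extend the theorem
of Blokh, Ch\'eritat, Oversteegen and Timorin on the location of Siegel
captures to Siegel and Cremer polynomials that may have both critical points
in the Julia set. We prove that the fixed point can always be made
attracting by a small perturbation that keeps the Julia set connected. It
follows that the Main Cubioid consists exactly of the polynomials with no
quadratic-like restriction around the non-repelling fixed point, and that it
lies in the closure of the union of bounded hyperbolic components.
\end{abstract}

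\maketitle

\section{Introduction}

If the neutral fixed point of a quadratic polynomial is made attracting, the
polynomial becomes hyperbolic and its Julia set becomes a Jordan curve. In
degree three the same perturbation takes care of only one critical point.
The other one may escape to infinity, and it is hard to control if its orbit
comes near a Cremer point or the boundary of a Siegel disk. So it is not
clear which hyperbolic components, if any, have a given cubic polynomial
with a neutral fixed point on their boundary.

Blokh, Oversteegen, Ptacek and Timorin \cite{BOPT1} found dynamical
properties shared by all polynomials in the closure of the cubic Principal
Hyperbolic Domain. The polynomials with these properties form the
\emph{Main Cubioid}, which conjecturally equals that closure. By
\cite{BOT1}, in every slice with a fixed multiplier the two sets differ at
most by bounded complementary components of the smaller one. J.~Yang and
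R.~Zhang \cite{YZ} settled the case of rotation numbers of bounded type.

Theorem C of \cite{BOPT2} lists three kinds of polynomials that could occupy
such a complementary component. Those of the first kind, Siegel captures,
were excluded by Blokh, Ch\'eritat, Oversteegen and Timorin \cite{BCOT}, who
showed that a Siegel capture lies on the boundary of exactly one bounded
hyperbolic component. Those of the second kind have a quadratic-like
restriction around the fixed point. They were studied in \cite{BOT2}, where
the critical point outside the restriction is shown to be recurrent. Those
of the third kind have no such restriction.

In this paper we extend the location theorem of \cite{BCOT} beyond captures.
We then prove that every cubic polynomial with connected Julia set and a
neutral fixed point is a limit of polynomials with connected Julia sets for
which this point is attracting. As a consequence, polynomials of the second
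kind do not exist. We do not prove the whole conjecture, since we exclude
polynomials of the third kind only under an assumption on a critical orbit.

Our arguments apply to every rotation number. They use neither puzzles nor
a priori bounds such as those of \cite{DLZ}. The main observation is that,
if all attracting perturbations had disconnected Julia sets, the critical
escape rate would be a positive harmonic function on a half-disk of
multipliers. Such a function decays at most linearly at the boundary. This
forces exponential expansion along a critical orbit, and the expansion leads
to a contradiction.

\section{Detailed statement of the results}\label{s:detailed}

We keep the notation of \cite{BCOT}. The Julia set and the filled Julia set
of $f$ are $J(f)$ and $K(f)$. The space $\Fc=\C^2$ consists of the maps
$$f_{\la,b}(z)=\la z+bz^2+z^3.$$
Its slice with a given $\la$ is $\Fc_\la$, and $\Fc_{at}$, $\Fc_{nr}$ are
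given by $|\la|<1$ and $|\la|\le1$, respectively. Let $\Cc\subset\Fc$ be the
set of maps with connected Julia sets. \emph{Bounded} hyperbolic components
are those contained in $\Cc$.

For $g\in\Fc_{at}$, the immediate basin of $0$ is denoted by $A(g)$. The
maps with both critical points in $A(g)$ form the \emph{principal hyperbolic
component} $\Pc^\circ$, whose closure is $\Pc$. If a critical point outside
$A(g)$ first enters $A(g)$ after $m$ steps, then $g$ and its hyperbolic
component are of \emph{IA-capture type} with \emph{preperiod} $m$. A map is
an \emph{IS-capture} if it has a Siegel disk around $0$ that meets a
critical orbit.

\begin{dfn}[\cite{BOPT1,BOPT2}]
The \emph{Main Cubioid} $\cuc$ consists of all $f\in\Cc\cap\Fc_{nr}$ for
which no repelling periodic point is a cutpoint of $J(f)$, and every
non-repelling periodic point other than $0$ has multiplier $1$.

A map $f\in\Fc_{nr}$ is \emph{immediately renormalizable} if it has a
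quadratic-like restriction $f:U\to V$ with $0\in U$. The filled Julia set
$K^*(f)$ of this restriction is connected. We label the critical points so
that $\om_1(f)\in K^*(f)$ and $\om_2(f)\notin K^*(f)$.
\end{dfn}

The \emph{postcritical set} $\pc(f)$ is the closure of the union of the
forward orbits of the critical values. A critical point $c$ is
\emph{summable} if
$$\sum_{n\ge0}|(f^n)'(f(c))|^{-1}<\infty.$$
For $f\in\Cc$, such a point belongs to $J(f)$.

\begin{thmA}
Suppose that $0$ is a Siegel or Cremer point of $f\in\Cc$ and that all other
cycles of $f$ are repelling. Then at most one bounded hyperbolic component
$\Uc$ of $\Fc$ has $f$ on its boundary, and one of the following holds.
\begin{enumerate}
\item The set $J(f)$ has no repelling periodic cutpoints. Then $\Uc$ can
only be $\Pc^\circ$. We do have $f\in\bd(\Pc^\circ)$ if some critical point
of $f$ lies outside $\pc(f)$ or is summable.
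\item The set $J(f)$ has a repelling periodic cutpoint. Then $f$ is
immediately renormalizable, and $\Uc$ exists if and only if the orbit of
$\om_2(f)$ meets $K^*(f)$. It is of IA-capture type.
\end{enumerate}
\end{thmA}

The captured critical point of an IS-capture lies outside $\pc(f)$, and in
case (2) its orbit meets $K^*(f)$. Thus Theorem A contains the location
theorem of \cite{BCOT}, which we use in the proof. The next two theorems
make no assumption on critical orbits, and they include parabolic
multipliers.

\begin{thmB}
Every $f\in\Cc$ with $|f'(0)|=1$ is a limit of maps from $\Cc\cap\Fc_{at}$.
Equivalently, $\Cc\cap\Fc_{nr}=\ol{\Cc\cap\Fc_{at}}$.
\end{thmB}

\begin{thmC}
A map $f\in\Fc_{nr}$ belongs to $\cuc$ if and only if it is not immediately
renormalizable. Moreover, every map in $\cuc$ belongs to $\Pc$ or is a limit
of IA-capture polynomials.
\end{thmC}

The ``if'' part of Theorem C is known \cite{BOPT2,BOT1}. The converse shows
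that the class of polynomials with connected Julia sets treated in
\cite[Theorem 1.2]{BOT2} is empty:

\begin{cor}\label{c:empty}
If a cubic polynomial with connected Julia set has a quadratic-like
restriction with connected Julia set, then two of its periodic external rays
land at the same point.
\end{cor}

\section{Rays, cuts and renormalization}\label{s:known}

Here we collect the known results on which we rely.

\subsection{Rays}
For $f\in\Cc$, let $R_f(\al)$ be the external ray of argument
$\al\in\mathbb{R}/\mathbb{Z}$ in the B\"ottcher coordinate tangent to the
identity at infinity. Periodic rays land at repelling or parabolic periodic
points. Every repelling periodic point is the landing point of a finite
nonempty set of rays, all periodic, and it is a cutpoint of $J(f)$ if there
are at least two of them; see \cite{Hu,M}. The \emph{rational lamination} of
$f$ records which rays with rational arguments land together.

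\begin{lem}[{\cite[Lemma B.1]{GM}}]\label{l:ray}
If a periodic ray $R_f(\al)$ of $f\in\Cc$ lands at a repelling point, then,
for $g\in\Cc$ close to $f$, the ray $R_g(\al)$ lands at the continuation of
this point, and its closure depends continuously on $g$.
\end{lem}

Pulling back, we see that the landing point of every iterated preimage of
such a ray is also continuous at $f$ as a function of $g\in\Cc$.

\begin{thm}[{\cite[Sections 3 and 4]{BCOT}}]\label{t:hyp}
The rational lamination is constant on a bounded hyperbolic component. For
an IA-capture component, two distinct periodic rays land together. Distinct
IA-capture components have distinct rational laminations.
\end{thm}

\subsection{Quadratic-like restrictions}\label{ss:ql}
Let $f$ be immediately renormalizable. By \cite{DH}, after shrinking $V$,
every $g$ near $f$ has a quadratic-like restriction $g:U_g\to V$. The domain
$U_g$ contains a fixed neighborhood of $K^*(f)$, the modulus of
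$V\sm\ol{U_g}$ is bounded below, and $K^*(g)$ is upper semicontinuous in
$g$. If $g\in\Fc_{at}$, then $K^*(g)=\ol{A(g)}$ is a closed Jordan disk, and
the periodic points on its boundary are repelling. In particular,
$g\notin\Pc^\circ$, so that $f\notin\Pc$. If $|g'(0)|=1$, then the orbit of
$\om_1(g)$ is infinite.

A map $f\in\Fc_\la$ is \emph{$\la$-stable} if $J(f)$ moves holomorphically
and equivariantly over a neighborhood of $f$ in $\Fc_\la$. Interior points
of $\Cc\cap\Fc_\la$ in $\Fc_\la$ are $\la$-stable \cite{MSS}. Write
$\thu(X)$ for the union of a compact set $X\subset\C$ and its bounded
complementary components.

\begin{thm}\label{t:cu}
Let $|\la|\le1$.
\begin{enumerate}
\item We have $\cuc\cap\Fc_\la=\thu(\Pc\cap\Fc_\la)$
\cite[Theorem 1.10]{BOT1}. For $|\la|<1$, the set $\Pc\cap\Fc_\la$ is a
closed Jordan disk \cite{PT}. Hence $\cuc\cap\Fc_{at}\subset\Pc$.
\item Every $f\in\Fc_\la\sm\cuc$ is immediately renormalizable
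\cite[Theorem C]{BOPT2}.
\item Every $f\in\Fc_\la\cap(\cuc\sm\Pc)$ is $\la$-stable. One of its
critical points lies in $J(f)$, and the other lies in $J(f)$ or in the
parabolic basin of $0$ \textup{(}\cite{BOPT3,BCOT}; see also
\cite[Section 1.5]{BOT1}\textup{)}.
\end{enumerate}
\end{thm}

A parabolic cycle attracts a critical point. Therefore, by (3), all nonzero
periodic points of a map from $\cuc\sm\Pc$ are repelling.

\begin{thm}[{\cite[Theorems 1.9 and 1.12]{BOT1}}]\label{t:cuts}
Suppose that $g\in(\Cc\cap\Fc_{nr})\sm\cuc$ has a quadratic-like restriction
$g:U\to V$ around $0$ such that $V\sm\ol U$ has modulus at least $\mu$. Then
two distinct periodic rays of $g$ of period at most $\log 3/(\pi\mu)$ land at
the same point.
\end{thm}

\section{Preliminaries to Theorem A}\label{s:prel}

Throughout this section, $f\in\Cc\cap\Fc_\la$ and $|\la|=1$. We prove a
criterion for $\la$-instability. Deriving instability from summability goes
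back to Levin \cite{L1,L2}, Avila \cite{A} and Makienko \cite{Mak}, and
neutral cycles are treated infinitesimally by Epstein \cite{E}. The summable
case of Theorem~\ref{t:unstable} is a version of their results for the slice
$\Fc_\la$.

\subsection{Infinitesimal conjugacies}
For a function $\xi$, set $\delta\xi=\xi\circ f-f'\xi$. If
$(f^n)'(z)\ne0$, then
\begin{equation}\label{eq:tel}
\frac{\xi(f^n(z))}{(f^n)'(z)}-\xi(z)=
\sum_{j=0}^{n-1}\frac{\delta\xi(f^j(z))}{(f^{j+1})'(z)}.
\end{equation}

\begin{lem}\label{l:neutral}
If $\xi$ is continuous near $0$, $\xi(0)=0$, and
$\delta\xi(z)=\al z+O(|z|^2)$ as $z\to0$, then $\al=0$.
\end{lem}

\begin{proof}
Fix a small $\tau>0$. Let $|z|=r$ be small, and set
$n=\lfloor\tau/r\rfloor$. As long as $|f^j(z)|\le2r$, passing from $j$ to
$j+1$ multiplies each of $f^j(z)$ and $(f^j)'(z)$ by $\la(1+O(r))$. Hence,
for $j\le n$,
$$f^j(z)=\la^jz(1+O(\tau)),\qquad (f^j)'(z)=\la^j(1+O(\tau)),$$
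with constants depending only on $f$. The right-hand side of \eqref{eq:tel}
is therefore $\al\la^{-1}nz(1+O(\tau))+O(r)$. As $r\to0$, the left-hand side
tends to $0$, while $|nz|\to\tau$. Thus $\al=0$.
\end{proof}

\begin{lem}\label{l:cob}
Suppose that $f$ is $\la$-stable. Let $w:\C\to\C$ be a smooth function with
compact support, holomorphic near the critical points, with $w(z)=O(|z|^2)$
at $0$. Set $\nu_0=\ol\partial w/f'$, and assume that
$\sum_{k\ge0}|\nu_0\circ f^k|\in L^3(\C)$. Then $w=\delta\zeta$ on $J(f)$
for some continuous function $\zeta:J(f)\to\C$.
\end{lem}

\begin{proof}
Write $f^*\nu=(\nu\circ f)\ol{f'}/f'$. The function
$\nu=\sum_{k\ge0}(f^*)^k\nu_0$ belongs to $L^3$, has compact support, and
satisfies $\nu-f^*\nu=\nu_0$. The Cauchy transform gives a bounded
continuous function $\xi$ with $\ol\partial\xi=-\nu$ in the sense of
distributions. Subtracting a constant, we arrange that $\xi(0)=0$. Away from
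the critical points,
$$\ol\partial(\delta\xi)=f'\cdot(\nu-f^*\nu)=\ol\partial w.$$
Hence the continuous function $w-\delta\xi$ is entire. It is $O(|z|^2)$ at
infinity and vanishes at $0$, so it equals $\al z+\be z^2$. By
Lemma~\ref{l:neutral}, we have $\al=0$.

Let $\vp_b$ be the holomorphic motion of $J(f)$, and let $\eta$ be its
derivative in $b$ at $f$. Since the motion is jointly continuous, $\eta$ is
continuous by the Cauchy formula. Differentiating
$\vp_b\circ f=f_{\la,b}\circ\vp_b$ gives $\delta\eta=z^2$ on $J(f)$. Now
take $\zeta=\xi+\be\eta$.
\end{proof}

\subsection{A criterion for instability}

\begin{thm}\label{t:unstable}
Let $f\in\Cc\cap\Fc_\la$ with $|\la|=1$. If a critical point $c\in J(f)$
lies outside $\pc(f)$ or is summable, then $f$ is not $\la$-stable.
\end{thm}

\begin{proof}
Assume that $f$ is $\la$-stable. Set $v=f(c)$, and note that $c\ne0$.

\smallskip\noindent\emph{Case 1: $c\notin\pc(f)$.}
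Choose $r$ so that the disk $D'$ of radius $2r$ around $c$ avoids $\pc(f)$,
the point $0$, and any critical point other than $c$. Let $D$ be the
concentric disk of radius $r$, with indicator function $\chi$. Every inverse
branch $\psi$ of every iterate $f^k$, $k\ge0$, is univalent on $D'$. Set
$\rho=\sum_\psi|\psi'|^2$, summing over all these branches.

Since $c\in J(f)$, there is a disk $B\subset D\sm K(f)$ so small that the
sets $f^{-k}(B)$ are pairwise disjoint. Their union is bounded, so
$\int_B\rho<\infty$, where integrals are taken with respect to area. By the
Koebe distortion theorem, $\rho\le C$ on $D$ for some $C$. Thus, for every
measurable $\vp\ge0$ vanishing outside $D$,
$$\sum_{k\ge0}\int\vp\circ f^k=\int\vp\rho\le C\int\vp.$$
The number of visits $N=\sum_{k\ge0}\chi\circ f^k$ satisfies
$$N^3\le6\sum_{i,j,k\ge0}
\Big(\chi\cdot\big(\chi\cdot(\chi\circ f^k)\big)\circ f^j\Big)\circ f^i.$$
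Applying the preceding inequality three times, we get $N\in L^3$.

Take a smooth $w$ supported in $D$ and equal to $1$ near $c$. Then
$|\ol\partial w/f'|$ is at most a constant times $\chi$, and
Lemma~\ref{l:cob} provides $\zeta$. Since $f'(c)=0$, we have
$\zeta(v)=w(c)=1$.

Let $y$ be an iterated preimage of $c$, and let $k$ be the first time at
which $f^k(y)\in D$. By \eqref{eq:tel},
$\zeta(y)=\zeta(f^k(y))/(f^k)'(y)$. The branch of $f^{-k}$ on $D'$ that
takes $f^k(y)$ to $y$ omits $v$, because $f^k(v)\notin D'$. The Koebe
one-quarter theorem gives $r/|(f^k)'(y)|\le4|y-v|$. Hence
$$|\zeta(y)|\le\frac{4\max|\zeta|}{r}\,|y-v|.$$
The points $y$ are dense in $J(f)$, so $\zeta(v)=0$, a contradiction.

\smallskip\noindent\emph{Case 2: $c$ is summable.}
Let $p$ be a polynomial, and let $w$ be a smooth function with compact
support equal to $z^2p(z)$ near $K(f)$. The support of $\ol\partial w$ is a
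compact subset of $\C\sm K(f)$, and orbits visit it a uniformly bounded
number of times. So Lemma~\ref{l:cob} provides $\zeta$. Using
$\zeta(v)=w(c)$ and letting $n\to\infty$ in \eqref{eq:tel} with $z=v$, we
obtain
$$c^2p(c)+\sum_{j\ge1}\frac{(f^j(c))^2\,p(f^j(c))}{(f^j)'(v)}=0.$$
This identity extends to uniform limits of polynomials on $K(f)$. Since
$\C\sm K(f)$ is connected, every point of $J(f)$ is a peak point for this
algebra \cite[Chapter II]{G}. That is, some such limit $p$ has $p(c)=1$ and
$|p|<1$ on $K(f)\sm\{c\}$. Apply the identity to the $n$-th power of $p$,
and let $n\to\infty$. As $c$ is not periodic, we get $c^2=0$, a
contradiction.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

In this section $f\in\Fc_\la$ is as in Theorem A. It has no parabolic
cycles, so Lemma~\ref{l:ray} applies to all its periodic rays. The first
lemma follows the argument used for captures in \cite{BCOT}.

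\begin{lem}\label{l:type}
Let $\Uc$ be a bounded hyperbolic component with $f\in\bd(\Uc)$. If
$f\in\cuc$, then $\Uc=\Pc^\circ$. Otherwise $\Uc$ is of IA-capture type.
\end{lem}

\begin{proof}
If $0$ were repelling on $\Uc$, a ray of a fixed periodic argument would
land at $0$ for all maps in $\Uc$. For $f$ this ray lands at a nonzero
repelling point, contrary to Lemma~\ref{l:ray}. Thus $\Uc\subset\Fc_{at}$.

A second attracting cycle of $g\in\Uc$ would have a constant period $n$. As
$g\to f$, it would converge to the only non-repelling cycle $\{0\}$ of $f$.
This is impossible, since $0$ is a simple fixed point of $f^n$. So $\Uc$ is
$\Pc^\circ$ or an IA-capture component. In the first case
$f\in\Pc\subset\cuc$. In the second case, by Theorem~\ref{t:hyp} and
Lemma~\ref{l:ray}, two periodic rays of $f$ land at one repelling point, and
$f\notin\cuc$.
\end{proof}

In the next two lemmas $f\notin\cuc$, so $f$ is immediately renormalizable.
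We write $K^*$ and $\om_2$ for $K^*(f)$ and $\om_2(f)$.

\begin{lem}\label{l:exist}
The map $f$ lies on the boundary of an IA-capture component if and only if
$f^m(\om_2)\in K^*$ for some $m$.
\end{lem}

\begin{proof}
If $f$ lies on the boundary of a component of preperiod $m$, then
$f^m(\om_2)\in K^*$ by upper semicontinuity. Conversely, let
$x=f^m(\om_2)\in K^*$. If $x$ is an interior point of $K^*$, then $f$ is an
IS-capture, and \cite[Theorem A]{BCOT} applies. Suppose that
$x\in\bd(K^*)$. Then $\om_2\in J(f)$. Also $\om_2\notin\pc(f)$, because
$\pc(f)\subset K^*\cup\{f(\om_2),\dots,f^{m-1}(\om_2)\}$. By
Theorem~\ref{t:unstable}, the map $f$ is not $\la$-stable.

Let $\Dc\subset\Fc_\la$ be a small disk around $f$. For $g\in\Dc$, the orbit
of $\om_1(g)$ avoids $0$. Hence the iterated preimages of $0$ in $K^*(g)$
move holomorphically over $\Dc$. By the $\la$-lemma \cite{MSS}, the motion
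extends to their closure, which contains $x$. We obtain a holomorphic
function $x(g)\in K^*(g)$ with $x(f)=x$, which is a locally uniform limit of
holomorphic functions $x_k(g)$ following iterated preimages of $0$.

The function $g^m(\om_2(g))-x(g)$ vanishes at $f$. It does not vanish
identically, as otherwise $\Dc\subset\Cc$ and $f$ is $\la$-stable. By
Hurwitz's theorem, for large $k$ the function $g^m(\om_2(g))-x_k(g)$ has an
isolated zero $f_k$, and $f_k\to f$. The function $x_k$ extends
holomorphically to a neighborhood of $f_k$ in $\Fc$, still following an
iterated preimage of $0$ in $K^*(g)$. So the zero persists in nearby slices,
including slices in $\Fc_{at}$. Thus $f$ is a limit of IA-capture
polynomials of preperiod at most $m$.

These fill only finitely many components. Indeed, each component contains a
postcritically finite map \cite{Mh}. This map has the form $f_{0,b}$, where
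$b$ is a root of the nonzero polynomial $f_{0,b}^m(-2b/3)$. Hence $f$ lies
on the boundary of one of them.
\end{proof}

\begin{lem}\label{l:unique}
At most one IA-capture component has $f$ on its boundary.
\end{lem}

\begin{proof}
Let $\Uc$ be such a component. For rational $\al$, $\be$, write $\al\sim\be$
if the corresponding rays land together for maps in $\Uc$. By
Theorem~\ref{t:hyp}, it is enough to show that $f$ determines $\sim$.

If $R_f(\al)$ and $R_f(\be)$ land at different points, then $\al\not\sim\be$
by continuity. Suppose that both land at $z$. If $z$ is periodic, then
$\al\sim\be$ by Lemma~\ref{l:ray}. If $z$ is not critical, then $\al\sim\be$
if and only if $3\al\sim3\be$, since maps close to $f$ are injective on a
fixed neighborhood of $z$. The orbit of $\om_1(f)$ is infinite. So, by
induction on the preperiod of $z$, it remains to treat the case $z=\om_2$.

By Lemma~\ref{l:exist}, there is a least $m$ with $x=f^m(\om_2)\in K^*$. Let
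$L$ be the component of $f^{-m}(K^*)$ containing $\om_2$. Since $K^*$ is a
component of each of its iterated preimages, the sets $f^j(L)$ with $j<m$
are disjoint from $K^*$. By the choice of $m$, those with $j\ge1$ do not
contain $\om_2$ either. Thus $f^m$ maps a neighborhood of $L$ onto a Jordan
neighborhood of $K^*$ with degree two. Choose a repelling periodic point
$p\in K^*\sm\{x\}$ and rays $R_f(\tau_1)$, $R_f(\tau_2)$ landing at its two
$f^m$-preimages in $L$.

Take $g\in\Uc$ close to $f$, and let $L_g$ be the corresponding degree two
pullback of $K^*(g)=\ol{A(g)}$. From time $m$ until the preperiod of $\Uc$,
the orbit of $\om_2(g)$ stays near $K^*$, hence in $U_g$. It follows that
$g^m(\om_2(g))\in A(g)$. So $L_g$ is a closed Jordan disk whose boundary
covers $\bd(A(g))$ twice.

The continuations $p(g)$ and $x(g)$ of the preperiodic points $p$ and $x$
are distinct points of $\bd(A(g))$. Their preimages alternate on $\bd(L_g)$.
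The rays $R_g(\tau_1)$ and $R_g(\tau_2)$ land at the two preimages of
$p(g)$. Together with an arc inside $L_g$, they separate the two preimages
of $x(g)$. Each of $R_g(\al)$, $R_g(\be)$ lands at one of the latter points.
Hence $\al\sim\be$ if and only if $\{\tau_1,\tau_2\}$ does not separate
$\al$ from $\be$ on the circle. This condition does not involve $\Uc$.
\end{proof}

\begin{proof}[Proof of Theorem A]
In case (1) we have $f\in\cuc$, and $\Pc^\circ$ is the only candidate by
Lemma~\ref{l:type}. If $f\notin\Pc$, then, by Theorem~\ref{t:cu}(3), the map
$f$ is $\la$-stable and has both critical points in $J(f)$. By
Theorem~\ref{t:unstable}, both lie in $\pc(f)$ and neither is summable. This
proves (1). In case (2) we have $f\notin\cuc$, and the claims follow from
Theorem~\ref{t:cu}(2) and Lemmas \ref{l:type}--\ref{l:unique}.
\end{proof}

\section{Existence of connected attracting perturbations}\label{s:B}

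We now prove Theorem B. Below, $C$ stands for positive constants that may
change from line to line.

\subsection{Harmonic functions on a half-disk}

\begin{lem}\label{l:harm}
Let $u\ge0$ be continuous on the disk $|s|\le R$ and subharmonic inside it.
Suppose that $u$ is positive and harmonic on the half-disk
$D^+=\{|s|<R,\ \mathrm{Re}\,s>0\}$. Then, for $0<r\le t\le R/8$,
$$\frac{u(t)}{t}\le C\,\frac{u(r)}{r}
\qquad\text{and}\qquad\max_{|s|\le r}u(s)\le Cu(r).$$
\end{lem}

\begin{proof}
For $x>0$, consider the Poisson integral
$$p(x+iy)=\frac1\pi\int_{-R}^R\frac{x\,u(i\tau)\,d\tau}{x^2+(y-\tau)^2}.$$
The functions $\pm(u(s)-p(s))$ and $u(-\ol s)-p(s)$ are bounded and
subharmonic on $D^+$, and they tend to $0$ on the open vertical diameter.
So they are bounded above by a multiple of the harmonic measure of the
semicircle. For $|x+iy|\le R/2$ and $x>0$, this gives
\begin{equation}\label{eq:refl}
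|u(x+iy)-p(x+iy)|\le Cx,\qquad u(-x+iy)\le p(x+iy)+Cx.
\end{equation}
Harnack's inequality in the disk $|s-R/2|<R/2$ gives $u(r)\ge r/C$.
Therefore $u(r)/r$ is comparable to
$$I(r)=1+\int_{-R}^R\frac{u(i\tau)\,d\tau}{r^2+\tau^2}.$$
Since $I$ is non-increasing, the first inequality follows.

For $0<x\le2r$ we have
$$\int_{-2r}^{2r}\frac{x\,dy}{x^2+(y-\tau)^2}\le\frac{Cr^2}{r^2+\tau^2},$$
because the integral is always at most $\pi$, and is at most $32r^2/\tau^2$
if $|\tau|\ge4r$. By \eqref{eq:refl}, the mean of $u$ over the square
$|x|,|y|\le2r$ is at most $CrI(r)\le Cu(r)$. If $|s|\le r$, the disk of
radius $r$ around $s$ lies in this square, and the sub-mean value property
gives the second inequality.
\end{proof}

\subsection{Rescaling a critical orbit}
Let $G_g(z)=\lim3^{-n}\log^+|g^n(z)|$. This function of $(g,z)$ is
continuous and plurisubharmonic, and it is pluriharmonic where it is
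positive. Also $G_g(z)=\log^+|z|+O(1)$, locally uniformly in $g$.

Suppose that Theorem B fails for $f=f_{\la,b}$. Then there is a bidisk $\Nc$
centered at $f$ such that $\Nc^-=\Nc\cap\Fc_{at}$ is disjoint from $\Cc$.
The critical points of $f$ are distinct. Otherwise $b^2=3\la$, and the
unicritical maps $f_{t^2\la,tb}$ with $0<t<1$ belong to $\Cc\cap\Fc_{at}$
and tend to $f$ as $t\to1$. Shrinking $\Nc$, we can follow the critical
points by holomorphic functions $c(g)$, $c'(g)$ on $\Nc$.

Exactly one critical point of each $g\in\Nc^-$ escapes. Since escape is an
open condition and $\Nc^-$ is connected, it is always the same one, say
$c(g)$. The function
$$u(g)=\max\{G_g(c(g)),\,G_g(c'(g))\}$$
is continuous and plurisubharmonic on $\Nc$, and vanishes exactly on
$\Cc\cap\Nc$. On $\Nc^-$ it equals $G_g(c(g))$, so it is positive and
pluriharmonic there. The next three lemmas concern this situation.

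\begin{lem}\label{l:stable}
The map $f$ is $\la$-stable.
\end{lem}

\begin{proof}
For $t<1$ close to $1$, the function $b'\mapsto u(f_{t\la,b'})$ is positive
and harmonic on a fixed disk around $b$. Its value at $b$ tends to $0$ as
$t\to1$. By Harnack's inequality, $u$ vanishes on $\Nc\cap\Fc_\la$. So this
disk lies in $\Cc$.
\end{proof}

Set $g_s=f_{\la e^{-s},b}$. Lemma~\ref{l:harm} applies to $u(s)=u(g_s)$ for
small $R$, and $u(0)=0$. For large $n$, let $r_n$ be the least $r>0$ with
$u(r)=3^{-n}$. These numbers decrease, and by Lemma~\ref{l:harm}
\begin{equation}\label{eq:rn}
r_n/r_j\le C3^{j-n}\qquad\text{for all large $j$ and all $n\ge j$.}
\end{equation}
Define
$$h_n(s)=g_s^n(c(g_s)),\qquad z_n=h_n(0),\qquad H_n(\sigma)=h_n(r_n\sigma).$$
Rescalings of this kind appear in the large scale condition of \cite{AGMV}.
For $|\sigma|\le R/(8r_n)$, the two inequalities of Lemma~\ref{l:harm} yield
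$$G_{g_{r_n\sigma}}(H_n(\sigma))\le3^nu(r_n\sigma)\le C\max(1,|\sigma|).$$
Hence the functions $H_n$ are locally uniformly bounded. Their subsequential
limits form a compact set $\Hc$ of entire functions. Moreover,
\begin{equation}\label{eq:size}
G_f(H_n(0))=0,\qquad G_{g_{r_n}}(H_n(1))=1,
\end{equation}
so no function in $\Hc$ is constant.

\begin{lem}\label{l:nocrit}
The limit set $\Omega$ of the orbit $(z_n)$ contains no critical points
of $f$.
\end{lem}

\begin{proof}
First, if $H\in\Hc$ and $j\ge1$, then $\sigma\mapsto f^j(H(\kappa\sigma))$
belongs to $\Hc$ for some $\kappa>0$. To see this, pass to a subsequential
limit in
$$H_{n+j}(\sigma)=g^j_{r_{n+j}\sigma}\big(H_n(\sigma r_{n+j}/r_n)\big).$$
The limit $\kappa\in[0,1]$ of $r_{n+j}/r_n$ is nonzero because $\Hc$
contains no constants.

Suppose that $\Omega$ contains a recurrent critical point $e$. Some
$H\in\Hc$ has $H(0)=e$. By compactness, the local degrees at $0$ of the
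functions in $\Hc$ are bounded. Choose $H$ with $H(0)=e$ of the largest
local degree $k$, and choose $j_i\ge1$ with $f^{j_i}(e)\to e$. The
corresponding functions $f^{j_i}(H(\kappa_i\sigma))$ in $\Hc$ have local
degree at least $2k$ at $0$. So does any of their limits, and such a limit
takes $0$ to $e$. This contradicts the choice of $H$.

In particular, $c(f)\notin\Omega$. If $c'(f)\in\Omega$, then neither
critical point is recurrent. By Ma\~n\'e's theorem \cite{Man}, a map with a
Siegel or Cremer point has a recurrent critical point, so $0$ is parabolic.
Its basin is open and contains one of the critical points. Since
$c'(f)\in\Omega$, it contains $c(f)$ in either case. But then
$\Omega=\{0\}$, a contradiction.
\end{proof}

\begin{lem}\label{l:summable}
The map $f$ has a summable critical point.
\end{lem}

\begin{proof}
By Lemma~\ref{l:nocrit}, we can fix a large $m$ such that $|f'(z_j)|\ge1/C$
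for all $j\ge m$. Set
$$a_j=|(f^{j-m})'(z_m)|^{-1},\qquad S_n=a_m+\dots+a_n.$$
Take a large $n$, and put $d_j=|h_j(r_n)-z_j|$ for $m\le j\le n$. The
constants below do not depend on $j$ or $n$. The functions $H_j$ are
uniformly bounded on the closed unit disk. By the Schwarz lemma and
\eqref{eq:rn},
$$d_j\le Cr_n/r_j\le C3^{j-n}.$$
In particular, $\sum_jd_j\le C$ and $d_m\le Cr_n$. On the other hand,
$d_n\ge1/C$ by \eqref{eq:size} and the continuity of $G$.

Taylor's formula gives $d_{j+1}\le|f'(z_j)|d_j+Cd_j^2+Cr_n$. Since
$|f'(z_j)|\ge1/C$, it follows that
$$a_{j+1}d_{j+1}\le(1+Cd_j)\,a_jd_j+Cr_na_{j+1}.$$
The product of the factors $1+Cd_j$ is bounded, so $a_nd_n\le Cr_nS_n$.
Therefore $a_n\le C3^{-n}S_n$, that is, $(1-C3^{-n})S_n\le S_{n-1}$. Hence
the sums $S_n$ are bounded, and the last critical point in the sequence
$z_0,z_1,\dots$ is summable.
\end{proof}

\begin{proof}[Proof of Theorem B]
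By Lemmas \ref{l:stable} and \ref{l:summable}, a counterexample would be
$\la$-stable and would have a summable critical point. This contradicts
Theorem~\ref{t:unstable}.
\end{proof}

\section{The main cubioid of $\Fc$}\label{s:cu}

Let $f=f_{\la,b}\in\cuc\sm\Pc$. Then $|\la|=1$, and all nonzero periodic
points of $f$ are repelling.

Suppose that $\la$ is a root of unity of order $\ell$. By
Theorem~\ref{t:cu}(3), only one critical point is attracted to $0$, so $0$
is a fixed point of $f^\ell$ of multiplicity $\ell+1$. For $g\in\Fc_{at}$
close to $f$, it splits into $0$ and one cycle of period $\ell$, which we
call the \emph{small cycle} of $g$. We say that the small cycle is
\emph{regular} if it is repelling and the rays landing on it are fixed by
$g^\ell$.

\begin{lem}\label{l:count}
Let $g_n\in\Cc\cap\Fc_{at}$ converge to $f\in\cuc\sm\Pc$. If $0$ is
parabolic for $f$, assume that the small cycles of $g_n$ are regular. Then,
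for any periodic arguments $\al\ne\be$, the rays $R_{g_n}(\al)$ and
$R_{g_n}(\be)$ land at different points for all large $n$.
\end{lem}

\begin{proof}
Choose $q$ divisible by the periods of $\al$ and $\be$, and also by $\ell$
in the parabolic case. In the other case set $\ell=0$. The map $f^q$ has
$3^q-\ell-1$ nonzero fixed points. They are repelling and are not cutpoints.
So each is the landing point of exactly one ray, and this ray is fixed by
$f^q$. By Lemma~\ref{l:ray}, these landings persist for $g_n$. Adding the
small cycle, we find $3^q-1$ distinct landing points of rays fixed by
$g_n^q$. There are only $3^q-1$ such rays, so no two of them land together.
\end{proof}

\begin{proof}[Proof of Theorem C]
Maps in $\Fc_{nr}\sm\cuc$ are immediately renormalizable by
Theorem~\ref{t:cu}(2). Suppose that $f\in\cuc$ is immediately
renormalizable. Then $f\notin\Pc$. By Theorem B, there are maps
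$g_n\in\Cc\cap\Fc_{at}$ converging to $f$. For large $n$ they are
immediately renormalizable, with moduli bounded below. They lie outside
$\Pc$, hence outside $\cuc$ by Theorem~\ref{t:cu}(1). By
Theorem~\ref{t:cuts}, after passing to a subsequence, there are periodic
arguments $\al\ne\be$ whose rays land together for all $g_n$.

If $0$ is parabolic for $f$, the small cycle of $g_n$ lies in $K^*(g_n)$.
Hence it lies on the Jordan curve $\bd(A(g_n))$ and is repelling. The rays
landing at one of its points are linearly ordered in the exterior of this
curve. The map $g_n^\ell$ preserves this order, so it fixes each of them.
Thus the small cycle is regular. In all cases we obtain a contradiction with
Lemma~\ref{l:count}, which proves the first claim.

For the second claim, let $f=f_{\la,b}\in\cuc\sm\Pc$. Take an arbitrarily
small bidisk $\Nc$ around $f$ disjoint from $\Pc$, and set
$\Nc^-=\Nc\cap\Fc_{at}$. We claim that $\Nc^-\not\subset\Cc$. Assume the
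contrary. The B\"ottcher coordinates and the $\la$-lemma then give a
holomorphic motion of the closure of the basin of infinity over $\Nc^-$. So
all maps in $\Nc^-$ have the same rational lamination. By
Theorems \ref{t:cu} and \ref{t:cuts}, some two periodic rays land together
for all of them, in particular for $f_\eps=f_{(1-\eps)\la,b}$ with small
$\eps>0$.

To contradict Lemma~\ref{l:count}, we check that in the parabolic case the
small cycle of $f_\eps$ is regular. Let $\rho$ be its multiplier. By the
continuity of the holomorphic index \cite[Section 12]{M}, the sum
$$\frac1{1-(1-\eps)^\ell}+\frac{\ell}{1-\rho}$$
is bounded as $\eps\to0$. Hence $\rho=1+\ell^2\eps+O(\eps^2)$, and the cycle
is repelling. The combinatorial rotation number $\theta$ of $f_\eps^\ell$ at
its points does not depend on $\eps$, by Lemma~\ref{l:ray}. The
Pommerenke--Levin--Yoccoz inequality \cite{Hu} gives
$|\log\rho-2\pi i\theta|^2\le C\log|\rho|$ for a branch of the logarithm.
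Letting $\eps\to0$, we get $\theta=0$ modulo $1$. So the small cycle is
regular, and the claim is proved.

By Theorem B, the connected set $\Nc^-$ also meets $\Cc$. Hence it contains
a boundary point $g$ of $\Cc$. One critical point of $g$ lies in $A(g)$, and
the iterates of the other one do not form a normal family in any
neighborhood of $g$. A small disk around $0$ lies in $A(\tilde g)$ for all
$\tilde g$ near $g$. By Montel's theorem, those iterates enter this disk for
some $\tilde g\in\Nc^-$ near $g$. This $\tilde g$ is an IA-capture
polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:empty}]
Let $K^*$ be the filled Julia set of the restriction. Suppose that its fixed
points are repelling. By straightening \cite{DH}, one of them cuts $K^*$
into pieces that are permuted with a nonzero rotation number. A periodic ray
landing at this point cannot be fixed, so this ray and its image are the
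required rays.

Otherwise we move a non-repelling fixed point of $K^*$ to $0$ and obtain an
immediately renormalizable map in $\Cc\cap\Fc_{nr}$. It lies outside $\cuc$
by Theorem C, and Theorem~\ref{t:cuts} applies.
\end{proof}

We close with what remains of the conjecture $\cuc=\Pc$. The following is
immediate from Theorems A and C.

\begin{cor}
Suppose that $0$ is a Siegel or Cremer point of $f\in\cuc\sm\Pc$. Then $f$
is not immediately renormalizable, both critical points of $f$ lie in
$\pc(f)$, and neither is summable. Moreover, $f$ is a limit of IA-capture
polynomials, but it lies on the boundary of no bounded hyperbolic component.
\end{cor}

We do not know whether such a map exists. By \cite[Theorem C]{BCOT}, its
Julia set would support an invariant line field.

\begin{thebibliography}{99}

\bibitem{AGMV} M.~Astorg, T.~Gauthier, N.~Mihalache, G.~Vigny,
\emph{Collet, Eckmann and the bifurcation measure},
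Invent. Math. \textbf{217} (2019).

\bibitem{A} A.~Avila, \emph{Infinitesimal perturbations of rational maps},
Nonlinearity \textbf{15} (2002).

\bibitem{BCOT} A.~Blokh, A.~Ch\'eritat, L.~Oversteegen, V.~Timorin,
\emph{Location of Siegel capture polynomials in parameter spaces},
arXiv:1809.02586.

\bibitem{BOPT1} A.~Blokh, L.~Oversteegen, R.~Ptacek, V.~Timorin,
\emph{The Main Cubioid}, arXiv:1305.5798.

\bibitem{BOPT2} A.~Blokh, L.~Oversteegen, R.~Ptacek, V.~Timorin,
\emph{Quadratic-like dynamics of cubic polynomials}, arXiv:1305.5799.

\bibitem{BOPT3} A.~Blokh, L.~Oversteegen, R.~Ptacek, V.~Timorin,
\emph{Complementary components to the cubic Principal Hyperbolic Domain},
arXiv:1411.2535.

\bibitem{BOT1} A.~Blokh, L.~Oversteegen, V.~Timorin,
\emph{Upper bounds for the moduli of polynomial-like maps},
arXiv:2202.01282.

\bibitem{BOT2} A.~Blokh, L.~Oversteegen, V.~Timorin,
\emph{Immediate renormalization of cubic complex polynomials with empty
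rational lamination}, arXiv:2308.15580.

\bibitem{DH} A.~Douady, J.~H.~Hubbard,
\emph{On the dynamics of polynomial-like mappings},
Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985).

\bibitem{DLZ} D.~Dudko, Y.~Luo, R.~Zhang,
\emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno
condition for all neutral polynomials}, arXiv:2610.37468.

\bibitem{E} A.~Epstein,
\emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality},
Stony Brook IMS preprint (1999).

\bibitem{G} T.~Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.

\bibitem{GM} L.~Goldberg, J.~Milnor,
\emph{Fixed points of polynomial maps. Part II. Fixed point portraits},
Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993).

\bibitem{Hu} J.~H.~Hubbard,
\emph{Local connectivity of Julia sets and bifurcation loci: three theorems
of J.-C.~Yoccoz}, in: Topological Methods in Modern Mathematics, Publish or
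Perish, 1993.

\bibitem{L1} G.~Levin, \emph{On an analytic approach to the Fatou
conjecture}, Fund. Math. \textbf{171} (2002).

\bibitem{L2} G.~Levin, \emph{Perturbations of weakly expanding critical
orbits}, arXiv:1111.6270.

\bibitem{Mak} P.~Makienko,
\emph{Remarks on the Ruelle operator and the invariant line fields
problem: II}, Ergodic Theory Dynam. Systems \textbf{25} (2005).

\bibitem{Man} R.~Ma\~n\'e, \emph{On a theorem of Fatou},
Bol. Soc. Brasil. Mat. \textbf{24} (1993).

\bibitem{MSS} R.~Ma\~n\'e, P.~Sad, D.~Sullivan,
\emph{On the dynamics of rational maps},
Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).

\bibitem{M} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem{Mh} J.~Milnor, \emph{Hyperbolic components}, with an appendix by
A.~Poirier, Contemp. Math. \textbf{573} (2012).

\bibitem{PT} C.~L.~Petersen, Tan Lei,
\emph{Analytic coordinates recording cubic dynamics}, in: Complex Dynamics:
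Families and Friends, A~K~Peters, 2009.

\bibitem{YZ} J.~Yang, R.~Zhang,
\emph{Rigidity of bounded type cubic Siegel polynomials}, arXiv:2311.00431.

\end{thebibliography}

\end{document}
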